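# Optimal User-Level Differentially Private Approximate Histograms and Heavy Hitters in a Stream

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study differentially private approximate histograms for a stream in which each user holds up to $m$ distinct elements. Lebeda and Tětek [PODS 2023, TODS 2025] showed for $m=1$ that a Misra-Gries sketch of size $k$ can be released with noise that does not grow with $k$. For general $m$ their noise scales with $\min\{m,\sqrt k\}$, and they asked whether $\sqrt m$ is achievable.

We show that it is. We give a deterministic sketch with $O(k)$ counters, error at most $N/(k+1)$ on a stream of total size $N$, and $\ell_2$-sensitivity $O(\sqrt m)$. We release it under $(\varepsilon,\delta)$-differential privacy with additional maximum error
$$O\left(\frac{\sqrt{m\log(1/\delta)}+\log(2m)\log(1/\delta)}{\varepsilon}\right)$$
with probability one. We also prove that over large universes this additional error is necessary, even for mechanisms with unlimited memory.

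## 1 Introduction

The Misra-Gries (MG) sketch [14] summarizes a stream of $N$ elements with $k$ counters and underestimates each frequency by at most $N/(k+1)$. Releasing such a summary privately is delicate, since one element can change all $k$ counters. The main theorem of Lebeda and Tětek [11, Theorem 14] overcomes this when each user contributes one element. Their $(\varepsilon,\delta)$-differentially private mechanism has maximum error $N/(k+1)+O(\log(k/\delta)/\varepsilon)$ with probability $1-\delta$.

Users often contribute many elements, such as the pages they visited or the products they bought. For users with up to $m\le k$ distinct elements, the mechanisms of [11, Section 8] have error
$$\frac N{k+1}+O\left(\frac{\min\{m,\sqrt k\}\,\log(k/\delta)}{\varepsilon}\right).$$
To our knowledge this has since been improved only by a constant factor [10]. Without a memory constraint the noise scales with $\sqrt m$, so for $k\ge m^2$ the dependence on $m$ is quadratically worse in a stream.

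We remove this loss. Throughout, $L=\ln(1/\delta)$.

**Theorem 1 (Theorem 15 simplified).** *For all $k\ge m\ge1$, $\varepsilon\le1$ and $\delta\le1/e$ there is a one-pass $(\varepsilon,\delta)$-differentially private algorithm that uses $O(k)$ words and, with probability one, has maximum error*
$$\frac N{k+1}+O\left(\frac{\sqrt{mL}+L\log(2m)}{\varepsilon}\right).$$

The case $m=1$ gives the error bound of the main theorem of [11], without the $\log k$ term or the failure probability. The main ingredient is a new non-private sketch.

**Theorem 2 (Theorem 13 simplified).** *There is a deterministic sketch with $O(k)$ counters, error at most $N/(k+1)$ on every stream, $\ell_2$-sensitivity $O(\sqrt m)$ and $\ell_\infty$-sensitivity $O(1)$.*

The open problem of [11, Section 9] asks for a sketch with this space, error and $\ell_2$-sensitivity, and for a release with additional error $O(\sqrt m\,L/\varepsilon)$. Theorems 1 and 2 solve it. Our additional error is never larger than requested, and it is asymptotically smaller whenever $m$ and $L$ both grow. It cannot be improved further.

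**Theorem 3 (Theorem 18 simplified).** *Let $\varepsilon\le1$ and $\delta\le(\varepsilon/100)^2$. Over a sufficiently large universe, every $(\varepsilon,\delta)$-differentially private mechanism has maximum error $\Omega((\sqrt{mL}+L\log(2m))/\varepsilon)$ on some stream with probability more than $1/2$.*

Error $\Omega(N/k)$ is unavoidable for algorithms that output $O(k)$ elements, so both terms of Theorem 1 are needed.

The constants in our general construction are large, and for $m=1$ the $2k$-word mechanism of [11] remains the practical choice. When $k\ge m\lceil\log_2(2m)\rceil^2$, our Algorithm 1 suffices on its own. It then stores at most $8(k+1)$ counters and has $\ell_2$-sensitivity at most $15\sqrt m$.

## 2 Technical overview

**Gradual decrements.** The MG sketch does not decrement until it is full, and then it decrements every counter by one. We instead lower all counters continuously after each user, at a rate that grows gradually with the number of positive counters. We call this *draining*.

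**Large users.** Suppose the sketch has $K$ slots, of which $F$ are free. Let $c$ be the counters and $\alpha$ the total decrement so far. If the drain rate is $1/F$, then $\|c\|_1+K\alpha$ grows at a rate that does not depend on the state. This conservation law stops the difference between two neighboring runs from growing.

The rate $1/F$ is accurate only if users have size $\Theta(m)$. To allow sizes down to $m/D$, we slow the drain exponentially when many slots are free. Conservation is lost, but a weaker quantity still cannot increase: roughly, the sum of the $K/\log(2D)$ largest differences. This suffices when $D$ is polynomial in $k/m$.

**Small users.** The remaining users go to a cascade of tables with geometrically increasing capacities. Each table forwards its contents to the next on a schedule that depends only on the sizes of the users. A crowded table also discards some of its contents. A potential argument shows that little is discarded, and a perturbation at most doubles in each table. A user of size $s$ then changes the output by $O(k^{7/8}s^{1/8})$ in $\ell_1$, which is $O(m)$ for the users that are left.

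**Noise and lower bound.** We add independent noise supported on $[-R,R]$ and subtract $R$. Elements outside the sketch then never get a positive estimate, so they need no separate privacy analysis. For the lower bound, de Finetti's theorem reduces arbitrary mechanisms over a large universe to independent bounded noise.

## 3 Preliminaries

**Setup of this paper.** The universe is $\mathcal U=[d]$. A stream is a sequence of sets $S_1,\dots,S_n\subseteq\mathcal U$, one per user, each of size at most $m$. Our algorithms skip empty sets. We write $N=\sum_i|S_i|$ and $f=\sum_i\mathbf 1_{S_i}$, where $\mathbf 1_S$ is the indicator vector of $S$.

We assume $k\ge m$. For $k<m$, the sketch of [11, Lemmas 26 and 27] already has error $N/(k+1)$ and $\ell_2$-sensitivity $\sqrt k$.

Inequalities between vectors, the addition of a scalar to a vector, and $(\cdot)_+=\max\{\cdot,0\}$ are coordinatewise. The number of non-zero coordinates of $c$ is $\|c\|_0$, and only these coordinates are stored.

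**Definition 4 (Privacy and sensitivity).** Two streams are *neighbors* if one results from deleting one user from the other. A mechanism $\mathcal M$ is $(\varepsilon,\delta)$-*differentially private* if
$$\Pr[\mathcal M(\mathbf S)\in Z]\le e^\varepsilon\Pr[\mathcal M(\mathbf S')\in Z]+\delta$$
for all neighbors $\mathbf S,\mathbf S'$ and measurable $Z$. The $\ell_p$-*sensitivity* of a deterministic sketch is the supremum of the $\ell_p$-distance between its outputs on neighbors.

**Draining.** Let $c\ge0$, and let $r$ be a positive non-decreasing function. To *drain $c$ at rate $r$ for time $\tau$* means to let every positive coordinate decrease at speed $r(\|c\|_0)$ for $\tau$ time units. The speed is updated whenever a coordinate reaches zero.

The result is $(c-\theta)_+$, where $\theta=\int_0^\tau r(\|c(t)\|_0)\,dt$ is the *decrement*. The process is piecewise linear with finitely many pieces, and it can be computed by sorting the counters.

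## 4 Related work

Chan, Li, Shi and Xu [4] privatized the MG sketch with noise proportional to $k$, and Lebeda and Tětek [11] removed this factor. Holland [9] gave a private version of SpaceSaving [13] for streams that differ in one element. For larger users, [11] applies the Gaussian sparse histogram mechanism [16] to a sketch with $\ell_2$-sensitivity $\sqrt k$. Lebeda and Retschmeier [10] reduce the noise for such $k$-sparse histograms by up to a factor of two.

Our sketches borrow several ideas:

- Decrementing on a fixed schedule is the idea of Lossy Counting [12], which needs $O(k\log(N/k))$ counters.
- Adding the total decrement to the counters is the correspondence between MG and SpaceSaving [1].
- Subtracting an offset proportional to $N$ comes from [11, Section 6].
- The link between monotonicity, conservation and non-expansion goes back to Crandall and Tartar [5].

Bounded noise followed by a threshold is used in partition selection [7]. Dagan and Kur [6] answer $m$ queries with independent noise bounded by $O(\sqrt{mL}/\varepsilon)$ when $L\le m/(\log^2m\,(\log\log m)^4)$. They also show that unimodal independent bounded noise cannot achieve this when $L$ is much larger than $m/\log^2m$. Our Lemmas 14 and 17 follow this line of work. They cover all large $L$, give matching bounds, and do not assume unimodality.

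Lower bounds of order $\sqrt{mL}/\varepsilon$ (for $L\lesssim m$) and $L/\varepsilon$ are due to Steinke and Ullman [15] and to Balcer and Vadhan [2], respectively. The new part of Theorem 3 is the term $L\log(m)/\varepsilon$ for arbitrary mechanisms. It needs a large universe, since for $d=m$ Ghazi, Kumar and Manurangsi [8] achieve expected error $O(\sqrt{mL}/\varepsilon)$. The first step of our proof, averaging over inputs to make the noise oblivious, is standard; see for example [3].

## 5 A Low-Sensitivity Sketch for Large Users

In this section every user has size in $[m/D,m]$, where $D\ge1$. Let $\ell=\lceil\log_2(2D)\rceil$, and let $h\ge m\ell$ be an integer. Define
$$W=\lceil h/\ell\rceil,\qquad K=2h+(2\ell+1)W,\qquad w(F)=\max_{i\in\{0,1,2,\dots\}}2^i(F-iW).$$
Then $m\le W\le h$ and $K\le8h$, and $w$ is non-decreasing. With $\sigma$ positive counters there are $F=K-\sigma$ free slots, and we drain at rate $r(\sigma)=1/w(K-\sigma)$.

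> **Algorithm 1 (Sketch for large users)**
> 1. Set $c\leftarrow0$ and $\alpha\leftarrow0$.
> 2. For each user $S$:
>    - set $c\leftarrow c+\mathbf 1_S$;
>    - drain $c$ at rate $r$ for time $2m$, and add the decrement to $\alpha$.
> 3. Return $z=(c+\alpha-N/h)_+$.

We regard $\alpha$ as growing continuously during a drain, and write $u=c+\alpha$. During a drain, $u_x$ is constant while $c_x>0$, and otherwise it grows with $\alpha$.

**Lemma 5.** *The function $w$ has the following properties.*

*(a) $w(F)\ge F$, with equality for $0\le F\le2W$.*

*(b) $w(K-2h)\ge4Dh$.*

*(c) If $F\ge1$, $V=\min\{F,W\}$ and $0\le j\le V$, then $w(F-j)\ge(1-j/V)\,w(F)$.*

*Proof.* For $i\ge1$, term $i$ of the maximum is at least term $i-1$ exactly when $F-iW\ge W$, and the two are equal when $F-iW=W$. This gives (a).

For (b), term $i=2\ell$ equals $2^\ell\cdot2^\ell W\ge2D\cdot2\ell\cdot h/\ell$.

For (c), let $i$ attain the maximum in $w(F)$. Then $F-iW\ge V$, trivially if $i=0$ and by the comparison above otherwise. Hence $w(F-j)\ge2^i(F-iW-j)\ge(1-j/V)w(F)$. ∎

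We first bound the space and the error.

**Lemma 6.** *After each user we have $\|c\|_0\le K-2m$, and each user causes a decrement of at most $2$. At the end, $\alpha\le N/h$ and $f-N/h\le z\le c\le f$.*

*Proof.* Suppose $\|c\|_0\le K-2m$ before a user arrives. Then $F\ge m$ throughout the drain, so $r\le1/m$ and the decrement is at most $2$.

If more than $K-2m$ counters survived, we would have $F<2m\le2W$ throughout. By Lemma 5(a) the decrement would exceed $1$, which erases every counter created by this user. So the support would not have grown, a contradiction.

While $\sigma\ge2h$, each unit of $\alpha$ lowers $\|c\|_1$ by at least $2h$. These times contribute at most $N/(2h)$ to $\alpha$. While $\sigma<2h$, Lemma 5(b) gives $r\le1/(4Dh)$. These times contribute at most $m/(2Dh)\le|S|/(2h)$ for each user $S$. Hence $\alpha\le N/h$. The remaining claims follow from $c\le f\le u$. ∎

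We now compare two runs that process the same users. They may start in different states, each with at most $K-2m$ positive counters. Primes refer to the second run, and $r,r'$ are the current rates. Put
$$a=\alpha-\alpha',\qquad y=u-u',\qquad\text{so that}\qquad y_x-a=c_x-c'_x.$$
Adding $\mathbf 1_S$ to both runs changes neither $a$ nor $y$. During a drain we have $\dot a=r-r'$ and
$$
\begin{aligned}
y_x>a&\ \Longrightarrow\ c_x>0\ \Longrightarrow\ \dot y_x\le0,\\
y_x<a&\ \Longrightarrow\ c'_x>0\ \Longrightarrow\ \dot y_x\ge0.
\end{aligned}\tag{1}
$$
Call a time in a drain *regular* if, in a neighborhood of it, both supports are constant and so is the order (including ties) of the numbers $a$ and $y_x$. All but finitely many times are regular.

**Lemma 7.** *The largest of the numbers $a$ and $y_x$, $x\in\mathcal U$, never increases. The smallest never decreases.*

*Proof.* Consider a regular time. If the maximum exceeds $a$, apply (1). If it equals $a$, then $c\le c'$, so $\sigma\le\sigma'$ and $\dot a\le0$. The minimum is symmetric. ∎

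Lemma 7 still allows all counters to differ. To limit how far a difference spreads, let $M=\|c\|_1+K\alpha$. During a drain,
$$\dot M=F/w(F)\le1,\qquad\text{with equality if }F\le W.\tag{2}$$
For a real number $\eta$ define
$$
G(\eta)=\begin{cases}
W\eta+\sum_x(y_x-\eta)_+&\text{if }\eta\ge a,\\[2pt]
(W-K)\eta+M-M'+\sum_x(\eta-y_x)_+&\text{if }\eta\le a.
\end{cases}
$$
Since $M-M'=Ka+\sum_x(y_x-a)$, the two formulas agree at $\eta=a$, and $G$ depends only on $a$ and $y$. The function $G$ is piecewise linear and tends to $+\infty$ in both directions. So $\Psi=\min_\eta G(\eta)$ is attained at $a$ or at some $y_x$.

**Lemma 8.** *The quantity $\Psi$ never increases.*

*Proof.* During a drain, $\Psi$ is continuous and piecewise linear in time. Fix a regular time at which it is differentiable, and let $\eta$ be a minimizer at that time. It suffices to continue $\eta$ in time so that $G(\eta)$ has non-positive right derivative.

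**Case $\eta>a$.** Keep $\eta$ fixed. By (1), no term $(y_x-\eta)_+$ increases.

**Case $\eta<a$.** Keep $\eta$ fixed. The right slope of $G$ at $\eta$ is $W-K+|\{x:y_x\le\eta\}|$, and it is non-negative by minimality. Every $x$ counted here has $c'_x>0$, so $F'\le W$. By (2), $M-M'$ does not increase. By (1), no term $(\eta-y_x)_+$ increases.

**Case $\eta=a$.** Let $\eta$ follow $a$, so that $G(\eta)=Wa+\sum_x(c_x-c'_x)_+$. Let $P=\{x:c_x>c'_x\}$, and let $j$ be the number of $x$ with $c_x>0=c'_x$. The time derivative of $G(a)$ is
$$W(r-r')-(|P|-j)(r-r')-jr=(W-|P|)(r-r')-jr'.\tag{3}$$
The right slope of $G$ at $a$ is $W-|P|$, which is non-negative by minimality. So (3) is non-positive if $r\le r'$.

Suppose $r>r'$. By regularity no $x$ has $c_x=c'_x>0$, so exactly $\sigma'-(|P|-j)$ elements have $y_x<a$. The left slope of $G$ at $a$ is therefore $W-K+\sigma'-|P|+j$. It is non-positive, which gives $W-|P|\le F'-j$. We also have $|P|\ge j$. Hence
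$$0\le W-|P|\le V-j,\qquad\text{where }V=\min\{F',W\},$$
and (3) is at most $(V-j)r-Vr'$. Since $F\ge F'-j$, Lemma 5(c) gives $w(F)\ge(1-j/V)w(F')$. This says that $(V-j)r\le Vr'$. ∎

We can now bound the sensitivity.

**Lemma 9.** *The outputs of Algorithm 1 on neighboring streams satisfy*
$$\|z-z'\|_\infty\le2,\qquad\|z-z'\|_1\le51m\ell,\qquad\|z-z'\|_2\le\sqrt{6m}+\frac{12m\ell}{\sqrt h}.$$

*Proof.* Let the first run contain the extra user $S$, and let $\theta\le2$ be its decrement. Just after this user, $a=\theta$ and $u=\max\{u'+\mathbf 1_S,\alpha'+\theta\}$. So $a$ and all $y_x$ lie in $[0,2]$. By (2), $\Psi\le G(0)=M-M'\le|S|+2m\le3m$. Lemmas 7 and 8 preserve these bounds until the end of the stream.

Let $\eta$ minimize $G$ at the end. We have $\eta\ge0$, because $G$ is strictly decreasing on the negative numbers. Define
$$e_x=\begin{cases}c_x&\text{if }\eta<a\text{ and }c'_x=0,\\(y_x-\eta)_+&\text{otherwise.}\end{cases}$$
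In the first case $e_x=y_x-a$, so $0\le e\le2$ in both cases. Substituting into the definition of $G$ gives
$$G(\eta)=W\eta+F'\cdot(a-\eta)_++\sum_xe_x.$$
Hence $\|e\|_1\le3m$ and $\eta\le3m/W\le3m\ell/h$.

Recall that $z=(u-N/h)_+$. Since $y\ge0$ and $0\le N-N'\le m$, we have $|z_x-z'_x|\le\max\{y_x,m/h\}\le2$. If $c'_x=0$, then Lemma 6 also gives $|z_x-z'_x|=z_x\le c_x$. So for every $x$,
$$|z_x-z'_x|\le e_x+3m\ell/h.$$
The vector $z-z'$ has at most $2K\le16h$ non-zero coordinates, and $\|e\|_2^2\le6m$. The bounds follow. ∎

Taking $D=m$ and $h=k+1$ covers users of every size. For $k\ge m\lceil\log_2(2m)\rceil^2$ this gives the constants stated in the introduction.

## 6 Users of Arbitrary Size

To cover all $k\ge m$ we need a second sketch for small users. Let $T=256$, and let $h=T^J\ge m$ for an integer $J$. The sketch has *stages* $j=0,\dots,J$ with counter vectors $c^j$. Stage $j$ drains at rate
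$$r_j(\sigma)=\min\left\{T,\ \max\left\{1,\ \frac12+\frac\sigma{2b_j}\right\}\right\},\qquad b_j=\frac h{4^j}.$$
This rate is $1$ for $\sigma\le b_j$ and $T$ for $\sigma\ge2Tb_j$.

The *entry stage* of a user $S$ is the integer $p\in\{0,\dots,J\}$ with $hT^{-p-1}<|S|\le hT^{-p}$. The user drains stage $j$ for time
$$\tau_j=\begin{cases}T^{j-p}&\text{if }j\le p,\\2^{p-j}&\text{if }j\ge p.\end{cases}$$
Note that $\sum_j\tau_j\le3$ and $\tau_{j+1}\ge\tau_j/2$.

> **Algorithm 2 (Cascade for small users)**
> 1. Set $c^j\leftarrow0$ for all $j$.
> 2. For each user $S$, set $v\leftarrow0$. Then for $j=J,J-1,\dots,0$:
>    - if $j$ is the entry stage of $S$, set $v\leftarrow v+\mathbf 1_S$;
>    - set $c^j\leftarrow c^j+v$, and drain $c^j$ at rate $r_j$ for time $\tau_j$;
>    - for each $x$, set $v_x$ to the length of time in this drain during which $c^j_x>0$.
> 3. Return $z=\sum_jc^j$.

We say that stage $j$ *forwards* the new vector $v$. Since $r_j\ge1$, a stage forwards no more than it removes, and we call the rest *lost*. Whatever stage $0$ forwards is discarded.

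Stage $j$ forwards at most $\tau_j$ in each coordinate. By the definition of the times, the vector added to stage $j$ is therefore at most $T\tau_j$ in each coordinate.

**Lemma 10.** *After each user we have $\|c^j\|_0\le2Tb_j$ for all $j$. At the end, $f-6T^2N/h\le z\le f$.*

*Proof.* If more than $2Tb_j$ counters survive a drain, then the rate was $T$ throughout. The decrement $T\tau_j$ erased all newly created counters, so the support did not grow. The first claim follows by induction.

The difference $f_x-z_x\ge0$ is the amount of $x$ that was discarded or lost. Each user discards at most $\tau_0<T|S|/h$, for a total of at most $TN/h$. We now fix $j$ and bound the loss in stage $j$.

For non-negative vectors define
$$\Phi(v)=\sum_{x,y\in\mathcal U}\min\{v_x,v_y\}=\int_0^\infty|\{x:v_x>t\}|^2\,dt.$$
This function is monotone, and $\Phi(v+v')\ge\Phi(v)+\Phi(v')$.

Consider one user $S$ with entry stage $p$. Let $C$ and $C^+$ be the values of $\sum_{i\ge j}c^i$ before and after this user. Put $\tilde C=C+\mathbf 1_S$ if $p\ge j$, and $\tilde C=C$ otherwise. The vector $g=\tilde C-C^+$ dominates the vector $v$ forwarded by stage $j$.

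At time $t$ of the drain, stage $j$ has $|\{x:v_x>t\}|$ positive counters. It therefore has more than $b_j$ of them for time at most $\Phi(g)/b_j^2$. Each element thus loses at most $T\Phi(g)/b_j^2$ in this drain. Superadditivity and telescoping give
$$\sum_{\text{users}}\Phi(g)\le\sum_{\text{users}}\big(\Phi(\tilde C)-\Phi(C^+)\big)\le\sum_{\text{users}}\big(\Phi(\tilde C)-\Phi(C)\big).\tag{4}$$

Only users with $p\ge j$ contribute to the right side. For such a user let $\mu=4^{-j}\tau_j\le1$. Then $\tau_i\ge\mu$ for all stages $i$ with $j\le i\le3j$, and $|S|/\mu\le h64^{-j}$.

Call an element *exceptional* if, after this user, it has a positive counter in a stage $i>3j$. By the first claim there are at most $Th64^{-j}$ exceptional elements. Every other element $y$ satisfies
$$g_y\ge\min\{\tilde C_y,\mu\}.$$
This is clear if $C^+_y=0$. Otherwise let $i\ge j$ be the smallest index with $c^i_y>0$ after this user, so that $i\le3j$. Stage $i$ forwarded the full amount $\tau_i$ of $y$, and none of it remains in stages $j,\dots,i-1$. Hence $g_y\ge\tau_i\ge\mu$.

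For non-exceptional $y$ it follows that $\min\{\tilde C_y,1\}\le\min\{g_y,\mu\}/\mu$. By Cauchy–Schwarz,
$$\sum_y\min\{g_y,\mu\}=\int_0^\mu|\{y:g_y>t\}|\,dt\le\sqrt{\mu\Phi(g)}.$$
Adding $\mathbf 1_S$ changes only the terms of $\Phi$ that involve an element of $S$. A term involving $x\in S$ and $y$ grows by at most $\min\{\tilde C_y,1\}$. Therefore
$$
\begin{aligned}
\Phi(\tilde C)-\Phi(C)&\le2|S|\sum_y\min\{\tilde C_y,1\}\le2|S|\left(Th64^{-j}+\sqrt{\Phi(g)/\mu}\right)\\
&\le2|S|Th64^{-j}+\frac{2|S|^2}\mu+\frac{\Phi(g)}2\le2(T+1)|S|h64^{-j}+\frac{\Phi(g)}2.
\end{aligned}
$$
Together with (4), this gives $\sum_{\text{users}}\Phi(g)\le4(T+1)Nh64^{-j}$. So each element loses at most $4T(T+1)4^{-j}N/h$ in stage $j$. The total error is at most $\big(T+\frac{16}3T(T+1)\big)N/h\le6T^2N/h$. ∎

Next we show that any difference in what a stage forwards is paid for by a decrease in the difference between its counters.

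**Lemma 11.** *Drain $c$ and $c'$ at rate $r_j$ for the same time. Let $\hat c,\hat c'$ be the results and $v,v'$ the forwarded vectors. Then*
$$\|\hat c-\hat c'\|_1+\tfrac12\|v-v'\|_1\le\|c-c'\|_1,\tag{5}$$
*and for every $x$,*
$$|\hat c_x-\hat c'_x|+|v_x-v'_x|\le|c_x-c'_x|+\frac{\|v-v'\|_1}{2b_j}.\tag{6}$$

*Proof.* At a given time, suppose $i$ coordinates are positive in both vectors, $n$ only in the first, and $n'$ only in the second. The current rates are $r=r_j(i+n)$ and $r'=r_j(i+n')$. The time during which exactly one of $c_x,c'_x$ is positive has length $|v_x-v'_x|$. Hence $\|v-v'\|_1=\int(n+n')\,dt$.

The function $r_j$ is $1/(2b_j)$-Lipschitz, so $|r-r'|\le(n+n')/(2b_j)$. If $r_j(i)=T$, then $r=r'$. Otherwise $i/(2b_j)\le r_j(i)-1/2$. In both cases $i|r-r'|\le(n+n')(r_j(i)-1/2)$. At all but finitely many times we therefore have
$$\frac d{dt}\|c-c'\|_1\le i|r-r'|-nr-n'r'\le-\frac{n+n'}2.$$
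Integrating gives (5).

The derivative of $|c_x-c'_x|$ is at most $|r-r'|$ when both counters are positive, at most $-1$ when exactly one is, and $0$ otherwise. Integrating gives (6). ∎

**Lemma 12.** *If two neighboring streams differ by the user $S$, the outputs of Algorithm 2 satisfy*
$$\|z-z'\|_1\le32T^2h\,(|S|/h)^{1/8},\qquad\|z-z'\|_\infty\le25T^2.$$

*Proof.* Let $p$ and $\tau_j$ be the entry stage and the times of $S$. This user changes at most $4Tb_j$ counters of stage $j$, each by at most $T\tau_j$.

Let $E_j$ be the final $\ell_1$-distance between the two copies of stage $j$. Let $V_j$ be the sum, over all later users, of the $\ell_1$-distance between the vectors forwarded by stage $j$, and put $V_{J+1}=0$. Summing (5) over the later users gives $E_j+V_j/2\le4T^2b_j\tau_j+V_{j+1}$. By downward induction,
$$E_j+\frac{V_j}2\le4T^2\sum_{i\ge j}2^{i-j}b_i\tau_i.\tag{7}$$
Consequently
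$$\|z-z'\|_1\le\sum_jE_j\le8T^2h\sum_i2^{-i}\tau_i\le16T^2h\,2^{-p}.$$
The first bound follows from $2^{-p}=(T^{-p})^{1/8}<2(|S|/h)^{1/8}$.

Now sum (6) over all later users and all stages. The difference added to a stage is the difference forwarded by the preceding one, so these terms cancel. Using (7), we get
$$|z_x-z'_x|\le T\sum_j\tau_j+\sum_j\frac{V_j}{2b_j}\le3T+4T^2\sum_j\sum_{i\ge j}2^{j-i}\tau_i\le3T+24T^2.\qquad∎$$

We combine the two sketches.

**Theorem 13.** *For all $k\ge m\ge1$ there is a deterministic one-pass sketch with $O(k)$ counters whose output $z\ge0$ has $O(k)$ non-zero coordinates and satisfies $f-N/(k+1)\le z\le f$ on every stream. On neighboring streams,*
$$\|z-z'\|_\infty=O(1),\qquad\|z-z'\|_2=O(\sqrt m),\qquad\|z-z'\|_1=O(m\log(2m)).$$
*All constants are absolute, and $N$ need not be known in advance.*

*Proof.* Let $h$ be the smallest power of $T$ that is at least $7T^2(k+1)$. Put $q=h/m\ge64$ and $D=\min\{m,q^7\}$. Send users of size at least $m/D$ to Algorithm 1 and all others to Algorithm 2, and return the sum of the two outputs. Each algorithm uses the total size of its own substream as $N$. Algorithm 1 is applicable because $\ell\le2+7\log_2q\le q$.

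By Lemmas 6 and 10, we store $O(h)$ counters and the error is at most $6T^2N/h\le N/(k+1)$. The vector $v$ also fits in this space, as it is supported on the stored elements and the current user.

Neighboring streams differ in the input of only one algorithm. For Algorithm 1, Lemma 9 gives the claim, since $\ell=O(\sqrt q)$ and $\ell=O(\log(2m))$. If Algorithm 2 receives a user $S$, then $D<m$, so $D=q^7$ and $|S|/h<q^{-8}$. Lemma 12 gives $\|z-z'\|_1=O(m)$ and $\|z-z'\|_\infty=O(1)$. The product of these two norms bounds $\|z-z'\|_2^2$. ∎

### 6.1 Finite precision

The counters can be kept in words of $O(\log(dkN))$ bits. When processing the $i$-th user, round the decrement in Algorithm 1 up, and round the counters and forwarded values in Algorithm 2 down. Allow each rounding an error of $(hi)^{-C}$, for a sufficiently large constant $C$. Rounding in these directions preserves the bounds on the supports.

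By Lemma 7, rounding errors in Algorithm 1 only add up. By (5), errors in Algorithm 2 are amplified by at most $2^{J+1}\le2h$ in $\ell_1$. So the rounded output is within $1/h$ of the exact one in every coordinate.

Subtract $1/h$ from the output and truncate at zero. The result is at most $z$, and differs from it by at most $2/h$ on $O(h)$ coordinates. The sensitivities therefore grow by $O(1)$. The extra error is covered by the slack in the choice of $h$.

## 7 Differentially Private Release

We first construct a bounded noise distribution whose range does not depend on the dimension.

**Lemma 14.** *Let $0<\varepsilon\le1$, $0<\delta\le1/e$ and $M_1,M_2\ge1$. There is a distribution on $[-R,R]$, where*
$$R=O\left(\frac{M_2\sqrt L+L\log(2M_1)}\varepsilon\right),$$
*with the following property. Let $X\in\mathbb R^d$ have independent coordinates from this distribution, and let $\|\Delta\|_\infty\le1$, $\|\Delta\|_1\le M_1$ and $\|\Delta\|_2\le M_2$. Then for every measurable $Z$,*
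$$\Pr[X+\Delta\in Z]\le e^\varepsilon\Pr[X\in Z]+\delta.$$

*Proof.* **The distribution.** Put $b=24L/\varepsilon$, $\rho=10M_2\sqrt L/\varepsilon$ and $q_0=\delta/M_1$. For $0<q\le1/2$ define
$$I_0(q)=\min\left\{\frac{q^{2/3}}\rho,\ \frac{q\,(\ln(1/q)+L/M_1)}b\right\},\qquad I_1(q)=\frac{\sqrt{q_0\min\{q,q_0\}}}b.$$
Let $I=I_0+I_1$, extended to $[0,1]$ by $I(0)=0$ and $I(1-q)=I(q)$. A noise sample is $\int_{1/2}^Q dq/I(q)$, where $Q$ is uniform on $(0,1)$.

Its absolute value is at most $R=\int_0^{1/2}dq/I(q)$. Using $I\ge I_1$ below $q_0$ and $I\ge I_0$ above $q_0$, we get
$$R\le2b+3\rho+b\ln\frac{L+\ln M_1+L/M_1}{\ln2+L/M_1}\le2b+3\rho+b\ln(3M_1).$$

**The score.** The density $\varphi$ of the noise is $I$ composed with the distribution function. It is absolutely continuous on $\mathbb R$, and its score $s=-\varphi'/\varphi$ takes the value $-I'(Q)$ at the sample.

Let $V=\min\{Q,1-Q\}$. The score is $I_0'(V)+I_1'(V)$ times an independent uniform sign. On both branches of the minimum we have $|I_0'(q)|\le I_0(q)/q$; for the second branch this uses $\ln(1/q)\ge1/2$. By clipping the $I_0'$ term, we can write the score as $s^{(1)}+s^{(2)}+s^{(3)}$, where $s^{(1)}$ is symmetric and
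$$|s^{(1)}|\le\min\left\{\frac{V^{-1/3}}\rho,\frac{\ln(1/V)}b\right\},\qquad|s^{(2)}|\le\frac L{M_1b},\qquad\mathbb E|s^{(3)}|=2I_1(q_0)=\frac{2q_0}b.$$
For $|t|\le b/6$, the inequality $\cosh y\le1+y^2e^{|y|}/2$ gives
$$\mathbb E\,e^{ts^{(1)}}\le1+\frac{t^2}{2\rho^2}\,\mathbb E\,V^{-5/6}\le e^{6t^2/\rho^2}.$$

We now use the same symbols for the vectors of scores of the $d$ coordinates. Let $\lambda=b/6=4L/\varepsilon$. Independence gives $\mathbb E\,e^{\lambda\langle\Delta,s^{(1)}\rangle}\le e^{6\lambda^2M_2^2/\rho^2}\le e^L$. Since $y_+\le e^{\lambda y}/\lambda$,
$$\mathbb E\big(\langle\Delta,s^{(1)}\rangle-\varepsilon/2\big)_+\le e^{L-2L}/\lambda\le\delta/4.$$
Moreover, $|\langle\Delta,s^{(2)}\rangle|\le L/b\le\varepsilon/2$ and $\mathbb E|\langle\Delta,s^{(3)}\rangle|\le2\delta/b\le\delta/12$. Hence
$$\mathbb E\big(\langle\Delta,s\rangle-\varepsilon\big)_+\le\delta/3.$$

**Privacy.** Let $g(t)=\Pr[X+t\Delta\in Z]$. The product density has an integrable weak gradient, so $g$ is absolutely continuous. For almost every $t$,
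$$g'(t)=\mathbb E\big[\mathbf 1_Z(X+t\Delta)\,\langle\Delta,s\rangle\big]\le\varepsilon g(t)+\delta/3.$$
Integrating yields $g(1)\le e^\varepsilon g(0)+\frac\delta3\cdot\frac{e^\varepsilon-1}\varepsilon\le e^\varepsilon g(0)+\delta$. ∎

Apply Lemma 14 with $M_2=\sqrt m$ and $M_1=m\log_2(2m)$, and scale the noise by the largest constant in the sensitivity bounds of Theorem 13. Call the resulting distribution $\nu$, and let $[-R,R]$ now denote its range.

> **Algorithm 3 (Private release)**
> 1. Compute the sketch $z$ of Theorem 13.
> 2. For each $x$ with $z_x>0$, sample $X_x\sim\nu$ independently and set $\hat f_x=(z_x+X_x-R)_+$.
> 3. Return the positive estimates, sorted by element. All other estimates are $0$.

**Theorem 15.** *Let $k\ge m\ge1$, $0<\varepsilon\le1$ and $0<\delta\le1/e$. Algorithm 3 is $(\varepsilon,\delta)$-differentially private, and its sketch uses $O(k)$ words. With probability one, $z-2R\le\hat f\le z$, and hence*
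$$f-\frac N{k+1}-2R\ \le\ \hat f\ \le\ f,\qquad\text{where }R=O\left(\frac{\sqrt{mL}+L\log(2m)}\varepsilon\right).$$

*Proof.* Suppose we added noise to all $d$ coordinates. By Theorem 13 and Lemma 14, $z+X$ would be $(\varepsilon,\delta)$-differentially private, and so would its post-processing $(z+X-R)_+$. Since $X\le R$, this vector vanishes wherever $z$ does. It therefore has the same distribution as $\hat f$. The space and error bounds follow from Theorem 13, Section 6.1 and $|X_x|\le R$. ∎

## 8 A Matching Lower Bound

In this section $0<\varepsilon\le1$ and $0<\delta\le(\varepsilon/100)^2$. Mechanisms may use any amount of memory. We first reduce to independent bounded noise.

**Lemma 16.** *Suppose that for infinitely many $d$ some $(\varepsilon,\delta)$-differentially private mechanism has maximum error at most $R$, with probability at least $1/2$, on every stream with $N\le md^{m+1}$. Let $B=\lfloor R+1/2\rfloor\le2R$. Then there is a random vector $X$ with $m$ independent, identically distributed coordinates in $\{-B,\dots,B\}$ such that*
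$$\Pr[X+1\in A]\le e^\varepsilon\Pr[X\in A]+2\delta\qquad\text{for all }A\subseteq\mathbb Z^m.\tag{8}$$

*Proof.* Round the outputs to the nearest integer, so that the error bound becomes $B$. Form a random stream by listing all $m$-subsets of $[d]$ in a fixed order, and repeating each an independent uniform number of times in $\{1,\dots,d\}$. Let $\xi\in\mathbb Z^d$ be the output minus the true histogram.

Fix an $m$-set $S$. Inserting one more copy of $S$ gives a neighboring stream and adds $\mathbf 1_S$ to the histogram. It changes the distribution of the stream by $1/d$ in total variation. Therefore, for every $Z$,
$$\Pr[\xi+\mathbf 1_S\in Z]\le e^\varepsilon\Pr[\xi\in Z]+\delta+1/d.$$
Permute the coordinates of $\xi$ uniformly at random. This makes them exchangeable and preserves the inequality for $S=[m]$.

Pad $\xi$ with zeros and view it as a point of the compact space $(\mathbb Z\cup\{\pm\infty\})^{\mathbb N}$. Along a subsequence of values of $d$, its law converges weakly to that of an infinite exchangeable sequence, which we also call $\xi$. The event $\sup_i|\xi_i|\le B$ is closed, so it still has probability at least $1/2$. The shift is continuous, so the inequality passes to the limit for continuous test functions with values in $[0,1]$. By approximation, for all Borel sets $Z$,
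$$\Pr[\xi+\mathbf 1_{[m]}\in Z]\le e^\varepsilon\Pr[\xi\in Z]+\delta.\tag{9}$$

By de Finetti's theorem, the empirical distributions of an infinite exchangeable sequence converge almost surely to a random distribution $\pi$, and given $\pi$ the coordinates are independent with law $\pi$. Shifting $m$ coordinates does not change $\pi$. The event $\mathcal E$ that $\pi$ is supported on $\{-B,\dots,B\}$ has probability at least $1/2$.

For such a $\pi$, let $A_\pi$ be the finite set of $x\in\mathbb Z^m$ with $\pi^{\otimes m}(x-1)>e^\varepsilon\pi^{\otimes m}(x)$. This set maximizes $\pi^{\otimes m}(A-1)-e^\varepsilon\pi^{\otimes m}(A)$ over all $A$. Call the maximum $H(\pi)\ge0$.

Apply (9) to the event that $\mathcal E$ holds and the first $m$ coordinates lie in $A_\pi$. This gives $\mathbb E[H(\pi)\mathbf 1_{\mathcal E}]\le\delta$. So some $\pi$ supported on $\{-B,\dots,B\}$ has $H(\pi)\le2\delta$, which is (8). ∎

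**Lemma 17.** *If $X$ is as in the conclusion of Lemma 16, then $B=\Omega\big((\sqrt{mL}+L\log(2m))/\varepsilon\big)$.*

*Proof.* Let $\Lambda=\ln(\varepsilon/(4\delta))$. The assumption on $\delta$ gives $\Lambda\ge\max\{L/2,7\}$. Since $1-\varepsilon/2\ge e^{-\varepsilon}$, inequality (8) implies
$$\Pr[X+1\in A]\ge e^{-\Lambda}\quad\Longrightarrow\quad\Pr[X\in A]\ge e^{-2\varepsilon}\Pr[X+1\in A].\tag{10}$$

**The term $L\log(2m)$.** For integers $x$ let $v(x)=-\ln\Pr[X_1\ge x]$. Apply (10) to the set of vectors whose first $j$ coordinates are at least $x+1$. For $1\le j\le m$ this gives
$$jv(x)\le\Lambda\quad\Longrightarrow\quad v(x+1)\le v(x)+2\varepsilon/j.\tag{11}$$
We have $v(-B)=0$. We also have $v(B)>\Lambda$, since otherwise (11) would make $v(B+1)$ finite. Iterating (11) with $j=1$ shows that $4\varepsilon B>\Lambda$.

Next let $\bar v(x)=\max\{v(x),\Lambda/m\}$. If $\bar v(x)\le\Lambda$, use (11) with $j=\lfloor\Lambda/\bar v(x)\rfloor\ge\Lambda/(2\bar v(x))$. We get $\bar v(x+1)\le(1+4\varepsilon/\Lambda)\,\bar v(x)$. Since $\bar v$ grows from $\Lambda/m$ to more than $\Lambda$ within $2B$ steps, $8\varepsilon B>\Lambda\ln m$.

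**The term $\sqrt{mL}$.** Let $Y=\sum_iX_i$. By Hoeffding's inequality, $Y$ deviates from its mean by at least $t$ in a given direction with probability at most $e^{-t^2/(2mB^2)}$. In particular, $\Pr[Y\ge y_0]\ge1/e$ for $y_0=\mathbb EY-B\sqrt{2m}$.

By (10), $\Pr[Y\ge y+m]\ge e^{-2\varepsilon}\Pr[Y\ge y]$ whenever $\Pr[Y\ge y]\ge e^{-\Lambda}$. Apply this $n=\lfloor(\Lambda-1)/(2\varepsilon)\rfloor\ge\Lambda/(4\varepsilon)$ times to get $\Pr[Y\ge y_0+nm]\ge e^{-\Lambda}$. Hoeffding's inequality now forces $nm\le B\sqrt{2m}\,(1+\sqrt\Lambda)$. Hence $B=\Omega(\sqrt{m\Lambda}/\varepsilon)$. ∎

**Theorem 18.** *There is an absolute constant $c>0$ such that the following holds. Let $m\ge1$, $0<\varepsilon\le1$ and $0<\delta\le(\varepsilon/100)^2$, and let $d$ be sufficiently large in terms of these parameters. For every $(\varepsilon,\delta)$-differentially private mechanism there is a stream with $N\le md^{m+1}$ on which, with probability more than $1/2$, the maximum error exceeds*
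$$c\cdot\frac{\sqrt{mL}+L\log(2m)}\varepsilon.$$

*Proof.* If the claim failed for infinitely many $d$, Lemma 16 would apply with $R$ equal to the displayed quantity. For small enough $c$ this contradicts Lemma 17. ∎

For fixed $d$ the hard streams have bounded size, so $N/(k+1)$ becomes negligible as $k$ grows. Thus, among guarantees of the form $N/(k+1)+R(m,\varepsilon,\delta)$ that hold for all $k$ and $d$, Theorem 15 has the smallest possible $R$ up to a constant factor.

## 9 Open Problems

The sketch of [11] with $\ell_2$-sensitivity $\sqrt k$ can be merged without increasing its sensitivity. We do not know whether $O(\sqrt m)$ is achievable under arbitrary merges. It would also be useful to have a single sketch with small constants for all $k\ge m$. Finally, Theorem 18 gives no explicit bound on $d$, and it remains to determine how large the universe must be for the term $L\log(m)/\varepsilon$ to appear.
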